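\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\renewcommand{\theconjecture}{\Alph{conjecture}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Surf}{Surf}
\DeclareMathOperator{\sign}{sign}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\zero}{\mathbf{0}}

\begin{document}

\title[Covering radius via fractional parts]{The covering radius of non-hollow lattice polytopes via fractional parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Codenotti, Santos \& Schymura proved that a non-hollow lattice polytope of dimension $d\le 3$ has covering radius at most $d/2$, and they determined the cases of equality. We give a short proof of their theorem that uses no prior classification of lattice polytopes. The bound comes from averaging a sum of fractional parts, and the extremal simplices come from partitions of the integers into residue classes.

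The proof of the bound works in every dimension. It thus settles the inequality conjectured by these authors, as well as a conjecture of Gonz\'alez Merino \& Schymura on covering minima. A weighted version proves the discrete surface area conjecture. In contrast, the conjectured description of equality fails in dimension four.
\end{abstract}

\maketitle

\section{Introduction}

For a convex body $K\subseteq\R^d$ and a lattice $\Lambda$, the \emph{covering radius} is the number
\[
\mu(K,\Lambda)=\min\{\mu\ge 0:\mu K+\Lambda=\R^d\}.
\]
We omit $\Lambda$ when it equals $\Z^d$. The covering radius does not change under translations of $K$ or under \emph{unimodular transformations}, the affine automorphisms of the lattice. It cannot increase when the body or the lattice is enlarged. See Kannan \& Lov\'asz~\cite{KL} for its role in the Geometry of Numbers.

Our subject is the largest covering radius of a lattice polytope that is \emph{non-hollow}, meaning that it has an interior lattice point. The basic example is the \emph{standard terminal simplex}
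\[
S(\one_{d+1})=\conv(\{-\one_d,e_1,\dots,e_d\}),\qquad \one_d=(1,\dots,1),
\]
whose covering radius $d/2$ was found by Gonz\'alez Merino \& Schymura~\cite{GS}. More examples come from the \emph{direct sum}
\[
K\oplus M=\conv\bigl((K\times\{\zero\})\cup(\{\zero\}\times M)\bigr)
\]
of bodies containing the origin. Let us call a polytope a \emph{terminal sum} if it can be built from standard terminal simplices by direct sums and unimodular transformations. Codenotti, Santos \& Schymura proposed the following.

\begin{conjecture}[\cite{CSS}]\label{conj:A}
Every non-hollow lattice $d$-polytope $P$ has $\mu(P)\le d/2$. Equality holds exactly when $P$ is a terminal sum.
\end{conjecture}

They showed that the inequality is equivalent to an earlier conjecture on the \emph{covering minima} of~\cite{KL}. Here $\mu_d(K)$, for $K\subseteq\R^n$, is the largest value of $\mu(\pi(K),\pi(\Z^n))$ over the rational linear surjections $\pi:\R^n\to\R^d$.

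\begin{conjecture}[\cite{GS}]\label{conj:B}
If $d\le n$, then $\mu_d(S(\one_{n+1}))=d/2$.
\end{conjecture}

The main theorem of~\cite{CSS} is that Conjecture~\ref{conj:A} holds for $d\le3$. Its proof rests on the classification of complete unimodular fans in the plane, on Kasprzyk's list of $26$ minimal $3$-polytopes with one interior lattice point~\cite{Kas}, and on a structure theorem of Balletti \& Kasprzyk~\cite{BK} for more interior points. The resulting polytopes are then treated case by case, using projections and diameters of Cayley digraphs. Krivoku\'ca~\cite{Kri} recently obtained upper bounds towards Conjecture~\ref{conj:B}. We know of no other proof for $d=3$, and to our knowledge both conjectures were open for $d\ge4$.

We reprove the theorem of~\cite{CSS} from first principles, in two parts. The first part needs no restriction on the dimension.

\begin{theorem}[Section~\ref{sec:bound}]\label{thm:bound}
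Every non-hollow lattice $d$-polytope $P$ satisfies $\mu(P)\le d/2$, and every terminal sum attains this value. Consequently, Conjecture~\ref{conj:B} holds.
\end{theorem}

For the second part we use the notation of~\cite{CSS}. Put $I=[-1,1]$, $I'=[0,2]$, $S'(\one_3)=S(\one_3)+(1,1)$, and
\[
(I\oplus I')^\circ=(I\oplus I')-(0,1),\qquad (I\oplus I')'=(I\oplus I')-(0,2).
\]

\begin{theorem}[Sections~\ref{sec:simplices} and~\ref{sec:polytopes}]\label{thm:equality}
For $d\le 3$, the non-hollow lattice $d$-polytopes of covering radius $d/2$ are, up to unimodular equivalence, the following terminal sums:
\[
\begin{array}{ll}
d=1: & I;\\[2pt]
d=2: & S(\one_3),\quad I\oplus I',\quad I\oplus I;\\[2pt]
d=3: & S(\one_4),\quad (I\oplus I')'\oplus I,\quad S(\one_3)\oplus I',\\[2pt]
 & S'(\one_3)\oplus I,\quad (I\oplus I')^\circ\oplus I',\quad S(\one_3)\oplus I,\\[2pt]
 & (I\oplus I')^\circ\oplus I,\quad I\oplus I\oplus I',\quad I\oplus I\oplus I.
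\end{array}
\]
\end{theorem}

Here the hypothesis $d\le 3$ is needed: Example~\ref{ex:four} is a four-dimensional maximizer that is not a terminal sum.

Our method also applies to a simplex $S=\conv(\{v_0,\dots,v_d\})$ that has the origin in its interior and merely has \emph{rational vertex directions}, so that each $v_i$ is a real multiple of a lattice vector. Write $\Vol_\Lambda$ for the volume that gives value one to the unimodular simplices of $\Lambda$, and $\pi_i$ for the orthogonal projection along $v_i$. The \emph{discrete surface area} introduced in~\cite{CSS} is $\Surf_{\Z^d}(S)=\sum_{i=0}^d\Vol_{\pi_i(\Z^d)}(\pi_i(S))$.

\begin{conjecture}[\cite{CSS}]\label{conj:C}
Every such simplex satisfies
\[
\mu(S)\le\frac12\,\frac{\Surf_{\Z^d}(S)}{\Vol_{\Z^d}(S)}.
\]
\end{conjecture}

The planar case was proved in~\cite{CSS}, and so was the formula in our last theorem, for which we get a new proof.

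\begin{theorem}[Section~\ref{sec:C}]\label{thm:C}
Conjecture~\ref{conj:C} holds in every dimension. It holds with equality for $S(\omega)=\conv(\{-\omega_0\one_d,\omega_1e_1,\dots,\omega_de_d\})$, where $\omega\in\R^{d+1}_{>0}$, and
\[
\mu(S(\omega))=\frac{\sum_{i<j}\omega_i^{-1}\omega_j^{-1}}{\sum_i\omega_i^{-1}}.
\]
\end{theorem}

The idea behind all three theorems is as follows. A point can be written as a linear combination of the vertices of a simplex in a one-parameter family of ways. We reduce the coefficients modulo one and average over the parameter.

The one-variable facts to which this leads are known in other settings. The inequality of Lemma~\ref{lem:saw} and its weighted form~\eqref{eq:weighted} amount to a lower bound on peak stock in inventory theory; see Anily~\cite{Ani} and Gallego, Queyranne \& Simchi-Levi~\cite{GQS}. The identity in the case of equality is an instance of the link between Bernoulli polynomials and exact covering systems found by Fraenkel~\cite{Fra} and Beebee~\cite{Bee}. From~\cite{CSS} we borrow the reduction to simplices by projection, and the use of last covered points and of tightness of simplices. What we add is the passage from covering radii to these one-variable questions, and the analysis of equality that it allows. The borrowed statements are proved here as well.

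\section{Preliminaries}

\subsection{Projections and direct sums}

For a convex body $K\subseteq\R^d$ containing the origin, let
\[
\rho_K(x)=\min\{\lambda\ge0: x\in\lambda K+\Z^d\}.
\]
Then $\mu(K)=\sup_x\rho_K(x)$. The function $\rho_K$ is $\Z^d$-periodic, and it is subadditive because $\alpha K+\beta K=(\alpha+\beta)K$. If the origin is interior to $K$, then $\rho_K$ is continuous and attains its supremum. The points where it does so are said to be \emph{last covered} by $K$.

A rational subspace $L$ always carries the lattice $\Z^d\cap L$, and the image of a rational projection $\pi$ carries the lattice $\pi(\Z^d)$. In dimension zero we put $\mu=0$.

\begin{lemma}[cf.~{\cite[Sect.~2.1]{CSS}}]\label{lem:proj}
\leavevmode
\begin{enumerate}[i)]
\item Let $K$ have the origin in its interior, and let $\pi$ be the projection along a rational subspace $L$. Then $\mu(K)\le\mu(K\cap L)+\mu(\pi(K))$.
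\item If $K$ and $M$ contain the origin, then $\mu(K\oplus M)=\mu(K)+\mu(M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Given $x$, there are $z\in\Z^d$ and $u\in K$ with $x-z-\mu(\pi(K))u\in L$. On $L$ we have $\rho_K\le\mu(K\cap L)$. Now use subadditivity.

ii) The body $\lambda(K\oplus M)$ is the union of the products $\alpha K\times\beta M$ with $\alpha,\beta\ge0$ and $\alpha+\beta=\lambda$. Hence $\rho_{K\oplus M}(x,y)=\rho_K(x)+\rho_M(y)$.
\end{proof}

\subsection{A sum of fractional parts}

We write $\{y\}=y-\lfloor y\rfloor$.

\begin{lemma}\label{lem:saw}
Let $n_0,\dots,n_d$ be positive rationals with $\sum_i1/n_i=1$, and let $a_0,\dots,a_d$ be real numbers with $a_d=0$. Then the function
\begin{equation}\label{eq:f}
f(t)=\sum_{i=0}^d\left\{\frac{t-a_i}{n_i}\right\}
\end{equation}
has $\inf f\le d/2$. If equality holds, then $f(t)=d/2+\{t\}$ for all $t\in\R$, and the progressions $a_i+n_i\Z$ form a partition of $\Z$.
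\end{lemma}

\begin{proof}
Let $m=\inf f$ and $c=m+\sum_ia_i/n_i$. The number $f(t)-m$ is nonnegative and congruent to $t-c$ modulo one, so
\begin{equation}\label{eq:key}
f(t)-m\ge\{t-c\}.
\end{equation}
Average this over a common period of all the fractional parts involved. Each of them has mean $1/2$, so $(d+1)/2-m\ge1/2$. That is, $m\le d/2$.

If $m=d/2$, then the two sides of~\eqref{eq:key} have the same mean. Being right-continuous, they agree everywhere. The left side drops at $t$ by the number of progressions containing $t$. The right side drops by one on $c+\Z$ and is continuous elsewhere. So the progressions partition $c+\Z$, and $c\in\Z$ because $a_d=0$.
\end{proof}

\section{Conjectures A and B: The bound and its maximizers}

\subsection{The bound in arbitrary dimension}\label{sec:bound}

Let $S=\conv(\{v_0,\dots,v_d\})$ be a lattice simplex with the origin in its interior. Denote the barycentric coordinates of the origin by $1/n_0,\dots,1/n_d$. They are positive rationals with sum one, and $\sum_iv_i/n_i=\zero$. Every $x\in\R^d$ has a unique expression
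\begin{equation}\label{eq:coord}
x=-\sum_{i=0}^d\frac{a_i}{n_i}\,v_i\qquad\text{with } a_d=0,
\end{equation}
and the $a_i$ depend linearly on $x$. For every $t\in\R$ we have
\begin{equation}\label{eq:reduce}
x=\sum_{i=0}^d\frac{t-a_i}{n_i}\,v_i\equiv\sum_{i=0}^d\left\{\frac{t-a_i}{n_i}\right\}v_i\pmod{\Z^d}.
\end{equation}
The last point lies in $f(t)S$, with $f$ as in~\eqref{eq:f}. By Lemma~\ref{lem:saw},
\begin{equation}\label{eq:simplex}
\rho_S(x)\le\inf f\le\frac d2 .
\end{equation}
This proves the bound for simplices.

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Move an interior lattice point of $P$ to the origin. Call a lattice simplex $T\subseteq P$ \emph{central} if it has positive dimension and the origin lies in its relative interior.

Every vertex $v$ of $P$ is a vertex of a central simplex. Indeed, the ray spanned by $-v$ meets a facet of $P$. By Carath\'eodory's theorem it does so in the relative interior of a simplex spanned by vertices of that facet, and we take the pyramid over this simplex with apex $v$.

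Let $T$ be any central simplex. Let $\ell$ be its dimension, $L$ its linear span, and $\pi$ the projection along $L$. Then $\pi(P)$ is a lattice polytope with the origin in its interior. Lemma~\ref{lem:proj}, the bound for simplices, and induction on $d$ give
\begin{equation}\label{eq:chain}
\mu(P)\le\mu(P\cap L)+\mu(\pi(P))\le\mu(T)+\mu(\pi(P))\le\frac\ell2+\frac{d-\ell}2=\frac d2 .
\end{equation}

Next, let $v_0,\dots,v_d$ be the vertices of $S(\one_{d+1})$. They generate $\Z^d$, and up to scaling their only linear dependence is $\sum_iv_i=\zero$. Suppose that $\sum_iy_iv_i$, with all $y_i\ge0$, is congruent to $\sum_i\frac{i}{d+1}v_i$ modulo $\Z^d$. Then the $y_i$ are equally spaced modulo one, so
\[
\sum_i y_i\ge\frac{0+1+\dots+d}{d+1}=\frac d2 .
\]
Thus $\mu(S(\one_{d+1}))=d/2$, and Lemma~\ref{lem:proj}~ii) extends this to all terminal sums.

Finally, every rational projection of $S(\one_{n+1})$ to $\R^d$ is a non-hollow lattice polytope, and a coordinate projection gives $S(\one_{d+1})$. This proves Conjecture~\ref{conj:B}.
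\end{proof}

\subsection{Extremal simplices}\label{sec:simplices}

We call a lattice $d$-polytope \emph{extremal} if it has the origin in its interior and covering radius $d/2$. For simplices we keep the notation above, numbering the vertices so that $n_0\le\dots\le n_d$.

\begin{lemma}\label{lem:extremal}
Let $S$ be an extremal $d$-simplex.
\begin{enumerate}[i)]
\item If the point~\eqref{eq:coord} is last covered by $S$, then the progressions $a_i+n_i\Z$ partition $\Z$. In particular the $a_i$ and $n_i$ are integers, and the last covered points form a discrete set.
\item If $K\supseteq S$ is a convex body with $\mu(K)=d/2$, then $K=S$.
\end{enumerate}
\end{lemma}

\begin{proof}
A last covered point gives equality in~\eqref{eq:simplex}, so i) follows from Lemma~\ref{lem:saw}.

For ii), let $x$ be last covered by $K$. Since $\rho_K\le\rho_S$, it is last covered by $S$ too. Take $t=a_i$ in~\eqref{eq:reduce}. By Lemma~\ref{lem:saw}, the $i$th fractional part is the only one that vanishes, and $f(a_i)=d/2$. So, for each $i$, we have $x\equiv\frac d2y_i$ for a point $y_i$ in the relative interior of the facet opposite to $v_i$. If $K\ne S$, then $K$ has a point beyond some facet of $S$, and the corresponding $y_i$ is interior to $K$. This gives $\rho_K(x)<d/2$, a contradiction.
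\end{proof}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l|l|c|}
\hline
$d$ & partition of $\Z$ & simplex & interior point\\
\hline
1 & $1(2),\ 0(2)$ & $I$ & $0$\\
\hline
2 & $1(3),\ 2(3),\ 0(3)$ & $S(\one_3)$ & $(0,0)$\\
  & $1(2),\ 2(4),\ 0(4)$ & $I\oplus I'$ & $(0,1)$\\
\hline
3 & $1(2),\ 2(6),\ 4(6),\ 0(6)$ & $S(\one_3)\oplus I'$ & $(0,0,1)$\\
  & $1(2),\ 2(4),\ 4(8),\ 0(8)$ & $(I\oplus I')^\circ\oplus I'$ & $(0,0,1)$\\
  & $1(3),\ 2(3),\ 3(6),\ 0(6)$ & $S'(\one_3)\oplus I$ & $(1,1,0)$\\
  & $1(4),\ 2(4),\ 3(4),\ 0(4)$ & $S(\one_4)$ & $(0,0,0)$\\
  & & $(I\oplus I')'\oplus I$ & $(0,-1,0)$\\
\hline
\end{tabular}
\medskip
\caption{Seven partitions and eight simplices. Here $a(n)$ stands for $a+n\Z$. The barycentric coordinates of each interior point are the reciprocals of the moduli.}
\label{tab}
\end{table}

\begin{lemma}\label{lem:partitions}
Let $1\le d\le3$. Up to permuting classes of equal modulus, Table~\ref{tab} lists all partitions of $\Z$ into classes $a_i+n_i\Z$, $0\le i\le d$, with $n_0\le\dots\le n_d$ and $a_d=0$.
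\end{lemma}

\begin{proof}
Since $\sum_i1/n_i=1$, we have $2\le n_0\le d+1$, and $n_0=d+1$ forces all moduli to be equal. This settles $d=1$. If $n_0=2$ and $d\ge2$, then the first class consists of the odd numbers, and the others arise by doubling a partition with one class fewer.

Only $d=n_0=3$ remains. Classes with coprime moduli intersect, so every $n_i$ is a multiple of $3$. Hence two residue classes modulo $3$ are left whole and the third is split in two.
\end{proof}

The first three partitions in the table, inserted in~\eqref{eq:coord}, show the following for an extremal simplex $S$ of dimension $d\le2$:
\begin{equation}\label{eq:three}
\text{if $x$ and $x'$ are last covered by $S$, then $3(x-x')\in\Z^d$.}
\end{equation}

\begin{proposition}\label{prop:simplices}
Every extremal simplex of dimension $d\le3$ is unimodularly equivalent to one in Table~\ref{tab}.
\end{proposition}

\begin{proof}
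Let $\Lambda\subseteq\Z^d$ be the lattice generated by the vertices of the extremal simplex $S$. The moduli $n_i$ determine the pair $(S,\Lambda)$ up to a linear isomorphism, and they are those of one of the seven partitions. It remains to find $\Z^d/\Lambda$.

Fix a last covered point $x$ and let $z\in\Z^d$. Denote their coefficients in~\eqref{eq:coord} by $a_i$ and $g_i$, respectively. For each $k\in\Z$ the point $x+kz$ is last covered, so the classes $a_i+kg_i+n_i\Z$ partition $\Z$. In particular $g_i\in\Z$. The last class contains $0$, so the others do not. In other words, for $i<d$,
\begin{equation}\label{eq:subgroup}
a_i\text{ is not in the subgroup of }\Z/n_i\Z\text{ generated by }g_i .
\end{equation}

For the first six partitions, the table shows that $a_i$ and $a_i+g_i$ lie in a common subgroup of prime order of $\Z/n_i\Z$. This subgroup contains $g_i$, and by~\eqref{eq:subgroup} it is not generated by $g_i$. So $n_i$ divides $g_i$ for all $i$, and $z\in\Lambda$. Hence $\Z^d=\Lambda$.

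For the seventh, number the vertices so that $(a_0,a_1,a_2)\equiv(1,2,3)\pmod 4$. By~\eqref{eq:subgroup}, $g_0$ and $g_2$ are even and $g_1\equiv0\pmod4$. Also $g_0\equiv g_2\pmod 4$, because $1+g_0\not\equiv3+g_2\pmod 4$. Hence $\Z^3$ is either $\Lambda$ or $\Lambda+\Z\,\frac{v_0+v_2}2$.

So there is at most one extremal simplex for each of the first six lists of moduli, and there are at most two for the seventh. The simplices in the table are terminal sums, so they become extremal when the indicated point is moved to the origin. They have the stated moduli, and the last two have different volumes. Thus they account for all possibilities.
\end{proof}

\subsection{Extremal polytopes up to dimension three}\label{sec:polytopes}

\begin{proof}[Proof of Theorem~\ref{thm:equality}]
The listed polytopes are non-hollow terminal sums, so they have covering radius $d/2$. Conversely, let $P$ be extremal. Then~\eqref{eq:chain} is a chain of equalities. Together with Lemma~\ref{lem:extremal}~ii), this shows that for every central simplex $T$,
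\begin{equation}\label{eq:tight}
T\text{ is extremal in }L,\qquad P\cap L=T,\qquad \mu(\pi(P))=\frac{d-\ell}2 .
\end{equation}
Choose $T$ with $\ell$ as large as possible.

\smallskip
\emph{Case 1: $\ell=d$.} Then $P=T$, and Proposition~\ref{prop:simplices} applies.

\smallskip
\emph{Case 2: $\ell=d-1$.} Identify $\pi(\Z^d)$ with $\Z$. By~\eqref{eq:tight} we have $\pi(P)=[-1,1]$. Let $F_+$ and $F_-$ be the faces of $P$ over $1$ and $-1$.

Suppose that $x$ is last covered by $P$ and that $s:=|\pi(x)|\le1/2$. Let $u$ be any point of $F_+$ if $\pi(x)\ge0$, and any point of $F_-$ otherwise. Then $x-su\in L$ and
\[
\frac d2=\rho_P(x)\le s+\rho_T(x-su)\le\frac12+\frac{d-1}2 .
\]
So $s=1/2$, and $x-u/2$ is last covered by $T$.

By periodicity we can choose $x$ with $-1/2<\pi(x)\le1/2$, and then $\pi(x)=1/2$. The last covered points of $T$ form a discrete set, so $F_+$ is a single vertex $u_+$. The same argument for $x-u_+$ shows that $F_-$ is a single vertex $u_-$. Moreover, both $x-u_+/2$ and $x-u_+-u_-/2$ are last covered by $T$. Their difference is
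\[
q=\frac{u_++u_-}2\in P\cap L=T .
\]
Now $2q$ is a lattice point, and so is $3q$ by~\eqref{eq:three}. Hence $q$ is a lattice point. We have $P=\conv(T\cup\{u_+,u_-\})$ and $\Z^d=(\Z^d\cap L)\oplus\Z(u_+-q)$, so $P$ is equivalent to $(T-q)\oplus I$.

The point $q$ is not a vertex of $T$, since otherwise $P$ would itself be a central simplex. By Proposition~\ref{prop:simplices}, $T$ is equivalent to $I$, $S(\one_3)$ or $I\oplus I'$. So $q$ is the interior lattice point of $T$, or the midpoint of the edge of length two of $I\oplus I'$. This gives $I\oplus I$, $S(\one_3)\oplus I$, $(I\oplus I')^\circ\oplus I$ and $I\oplus I\oplus I'$.

\smallskip
\emph{Case 3: $d=3$ and $\ell=1$.} Each vertex $v$ of $P$ is an endpoint of a central segment. This segment is extremal, so it equals $[-v,v]$. Thus $P=-P$. Fix linearly independent vertices $v_1,v_2,v_3$. If a vertex $v=\sum_ic_iv_i$ had two or more nonzero coefficients, then $v$ and the points $-\sign(c_i)v_i$ with $c_i\neq0$ would span a central simplex of dimension at least two. Therefore $P=\conv(\{\pm v_1,\pm v_2,\pm v_3\})$.

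For $x=\sum_ix_iv_i$ we have $\rho_P(x)\le\sum_i\operatorname{dist}(x_i,\Z)$. So a last covered point $x$ has all $x_i\in\frac12+\Z$. The same holds for $x+z$ whenever $z\in\Z^3$, so $z$ has integer coefficients. Hence the $v_i$ form a lattice basis, and $P$ is equivalent to $I\oplus I\oplus I$.
\end{proof}

No two polytopes in Theorem~\ref{thm:equality} are equivalent. Any two of the same dimension differ in their number of vertices, their volume, or their number of edges of lattice length two.

\subsection{A further maximizer in dimension four}

\begin{example}\label{ex:four}
Let
\[
P=\conv(\{e_4\pm e_1,\ e_4\pm e_2,\ -e_4\pm e_3\}).
\]
This polytope arises from $[-e_4,e_4]$ by three direct sums with $I$, centered at $e_4$, $e_4$ and $-e_4$. So $\mu(P,\Z^4)=2$. Let $\Lambda\subseteq\Z^4$ be the sublattice of points with even coordinate sum. It contains the vertices of $P$ and the interior point $\zero$. Passing to a sublattice cannot decrease the covering radius, so Theorem~\ref{thm:bound} gives $\mu(P,\Lambda)=2$.

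Suppose that $P$ is a terminal sum with respect to $\Lambda$, with summands of dimensions $\ell_1,\dots,\ell_k$. Normalized volume is multiplicative under direct sums, so
\[
\prod_j(\ell_j+1)=\Vol_\Lambda(P)=\tfrac12\Vol_{\Z^4}(P)=8,\qquad\sum_j\ell_j=4 .
\]
Hence the summands are lattice translates of $S(\one_4)$ and $I$. As $P$ has six vertices, the origin is a vertex of neither summand, so $P$ is equivalent to $S(\one_4)\oplus I$. But that polytope is simplicial, whereas $P$ has a square face in the hyperplane $x_4=1$. Thus the equality statement of Conjecture~\ref{conj:A} is false for $d=4$.
\end{example}

\section{Conjecture C}\label{sec:C}

For simplices with non-integral vertices, the fractional parts acquire weights. We then replace the comparison~\eqref{eq:key} by an estimate at the jumps.

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Write $v_i=p_i/w_i$ with $p_i\in\Z^d$ primitive and $w_i>0$, and let $b_0,\dots,b_d$ be the barycentric coordinates of the origin. The chord $S\cap\R v_i$ joins $v_i$ to $-b_iv_i/(1-b_i)$, so its lattice length is $1/(w_i(1-b_i))$. By the volume formula for pyramids and $\det\pi_i(\Z^d)=1/\|p_i\|$, the product of this length with $\Vol_{\pi_i(\Z^d)}(\pi_i(S))$ is $\Vol_{\Z^d}(S)$. So Conjecture~\ref{conj:C} reads
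\begin{equation}\label{eq:C}
\mu(S)\le\frac12\sum_{i=0}^dw_i(1-b_i).
\end{equation}

Put $n_i=w_i/b_i$. Then $\sum_ip_i/n_i=\zero$. Up to scaling this is the only linear dependence among the lattice vectors $p_i$, so the $n_i$ have a common multiple $N>0$. Write a given point as $x=-\sum_i(a_i/n_i)p_i$. Exactly as in~\eqref{eq:reduce},
\begin{equation}\label{eq:wf}
\rho_S(x)\le m:=\inf f,\qquad\text{where}\quad f(t)=\sum_{i=0}^dw_i\left\{\frac{t-a_i}{n_i}\right\}.
\end{equation}

The function $g=f-m$ is nonnegative and $N$-periodic, and between its jumps it has slope $\sum_ib_i=1$. So $g^2/2$ has derivative $g$ there, and the integral of $g$ over a period equals the sum of the drops of $g^2/2$ in that period. When the terms with indices in a set $J$ jump together, $g$ drops by $h=\sum_{i\in J}w_i$. As $g\ge0$, the function $g^2/2$ then drops by at least $h^2/2\ge\sum_{i\in J}w_i^2/2$. The $i$th term jumps $N/n_i$ times per period, so
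\begin{equation}\label{eq:weighted}
\frac12\sum_iw_i-m=\frac1N\int_0^Ng(t)\,dt\ge\frac12\sum_i\frac{w_i^2}{n_i}=\frac12\sum_iw_ib_i .
\end{equation}
This proves~\eqref{eq:C}.

Now let $S=S(\omega)$, so that $w_i=1/\omega_i$. With $W=\sum_iw_i$ we have $b_i=w_i/W$ and $n_i=W$. The $p_i$ generate $\Z^d$. Hence, if $x\equiv\sum_iy_ip_i\pmod{\Z^d}$ with all $y_i\ge0$, there is a $t$ such that $y_i\equiv(t-a_i)/W\pmod 1$ for all $i$. Then $\sum_iw_iy_i\ge f(t)$, which shows that~\eqref{eq:wf} is an equality.

Choose $a_i=w_0+\dots+w_i$. Then the terms of $f$ jump one at a time, and the drop by $w_i$ follows a rise by exactly $w_i$. So $g$ vanishes at every jump, and~\eqref{eq:weighted} is an equality too. Therefore
\[
\mu(S(\omega))=\frac12\sum_iw_i\Bigl(1-\frac{w_i}W\Bigr)=\frac1W\sum_{i<j}w_iw_j .\qedhere
\]
\end{proof}

\end{document}
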